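\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{A Short Proof of a Source-Channel Separation Theorem for the Source Broadcast Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given for the source-channel separation theorem of Khezeli and Chen, and for the necessary condition that it yields for the source broadcast problem. Both directions of the theorem are obtained from one instance of Jensen's inequality and the weak law of large numbers. In particular, the converse needs no chain rule, no data processing inequality, no Csisz\'ar sum identity, and no formula for the capacity region. It turns the given source-channel code into a channel code whose decoders use the same rule as the source encoders of the direct part.
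\end{abstract}

\section{Introduction}\label{sec:intro}

The source broadcast problem asks which reconstructions of a source can be delivered simultaneously to the two receivers of a broadcast channel. Separate source and channel coding can be strictly suboptimal here \cite{Goblick65}, and good converse results are hard to come by. For the Gaussian case, Reznic \textit{et al.} \cite{RFZ06} improved on the point-to-point bounds by means of an auxiliary random variable. Khezeli and Chen \cite{KC16} explained this variable as a second source, which one receiver must reconstruct and the other already knows. Their main theorem \cite[Theorem 1]{KC16} states that separation is optimal for the resulting system over every discrete memoryless broadcast channel; it extends a result of Gao and Tuncel \cite[Lemma 3]{GT13} for degraded channels. A general necessary condition for the original problem \cite[Theorem 2]{KC16} follows by reduction.

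The converse in \cite{KC16} consists of five chains of information inequalities. Three of them single-letterize the channel, one with the help of the Csisz\'ar sum identity, and the other two single-letterize the sources. The outcome is then matched with a capacity theorem of Kramer and Shamai \cite{KS07}. The direct part is a separate argument, sketched in terms of the functional representation lemma and joint typicality. Related necessary conditions, some of them stronger, appear in \cite{KC15,YLL18,KOP20} and also rest on comparisons of mutual informations. We know of no other proof of the separation theorem for general channels.

The present paper proves both theorems of \cite{KC16} just mentioned, in full generality, without any of these tools. Mutual information enters only as the mean of a log-likelihood ratio. This ratio is symmetric in the source and its reconstruction, so it can be used in two ways. In the direct part, it selects a reconstruction from a random list, given the source. In the converse, it selects a source sequence from a random list, given the reconstruction. One inequality analyzes both selections. The point of the converse is to build the ratio from the \emph{time-averaged} distribution of the given code. Its logarithm, summed over a block, then has exactly the required mean, whatever memory the code introduces, and nothing is left to single-letterize.

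The ingredients have a history. The selection rule and its analysis by Jensen's inequality (Lemma \ref{lem:select}) are due to Yassaee \textit{et al.} \cite{YAG13}; as a source encoder, the rule is the likelihood encoder of \cite{SCP16}. Agarwal \textit{et al.} \cite{ASM06} used random source sequences as channel codewords, also in a conditional form, in a point-to-point setting with an excess-distortion guarantee. Closest to our converse is the work of Tian \textit{et al.} \cite{TCDS14}, who proved separation for independent sources in networks by treating a fixed source-channel code as a super channel. Adapting that approach to the present system would still require a block-to-letter inequality for each source, a superposition coding theorem, and a source coding theorem for the other direction. Decoding a channel with memory by a single-letter metric is standard in mismatched decoding \cite{SGSM20} (see also \cite{LF11}), and making a source index uniform by symmetry is used in \cite{AMS17}. Our contribution is to combine these ideas so that the whole theorem reduces to one lemma.

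Section \ref{sec:setup} defines the two systems. Section \ref{sec:broadcast} introduces the channel coding problem, proves the lemma, and uses it to construct channel codes. The separation theorem is proved in Section \ref{sec:separation} and the necessary condition in Section \ref{sec:necessary}. Section \ref{sec:conclusion} contains closing comments.

All alphabets are finite, blocklengths are positive integers, logarithms are binary, and $\|\cdot\|$ is the 1-norm. Boldface letters denote sequences; time indices go in parentheses and codeword indices in square brackets. The $m$-fold product of a distribution $q$ is $q^m$. Conditional distributions given null events are fixed arbitrarily.

\section{Problem Setup}\label{sec:setup}

Fix a discrete memoryless broadcast channel $p_{Y_1,Y_2|X}$. In System $\Pi$, the source is i.i.d.\ with distribution $p_S$. An $(m,n)$ code consists of an encoder $\mathcal{S}^m\to\mathcal{X}^n$ and decoders $\mathcal{Y}_i^n\to\hat{\mathcal{S}}_i^m$, $i=1,2$.

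\begin{definition}\label{def:A}
Let $\kappa\geq0$, and let $\cQ_i$ be a non-empty compact set of distributions of $(S,\hat S_i)$ with marginal $p_S$, $i=1,2$. We write $(\kappa,\cQ_1,\cQ_2)\in\Gamma$ if, for each $\epsilon>0$, some $(m,n)$ code for System $\Pi$ satisfies $\frac nm\leq\kappa+\epsilon$ and
\begin{align*}
\min_{q_i\in\cQ_i}\Big\|\frac1m\sum_{t=1}^mp_{S(t),\hat S_i(t)}-q_i\Big\|\leq\epsilon,\quad i=1,2.
\end{align*}
\end{definition}

In System $\tilde\Pi$, the source is an i.i.d.\ sequence of pairs with distribution $p_{S_1,S_2}$ (written $p_{\tilde S_1,\tilde S_2}$ in \cite{KC16}), and receiver 1 observes the second component. To treat the two receivers together, we denote their side information by
\begin{align*}
V_1=S_2,\qquad V_2=\text{a constant}.
\end{align*}
An $(m,n)$ code now consists of an encoder $\mathcal{S}_1^m\times\mathcal{S}_2^m\to\mathcal{X}^n$ and decoders $\mathcal{Y}_i^n\times\mathcal{V}_i^m\to\hat{\mathcal{S}}_i^m$, $i=1,2$. Its time-averaged distributions are
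\begin{align}
\bar q_i=\frac1m\sum_{t=1}^mp_{S_i(t),\hat S_i(t),V_i(t)},\quad i=1,2.\label{eq:avg}
\end{align}
The $(S_i,V_i)$-marginal of $\bar q_i$ is always $p_{S_i,V_i}$.

\begin{definition}\label{def:B}
Let $\kappa\geq0$, and let $\tilde\cQ_i$ be a non-empty compact set of distributions of $(S_i,\hat S_i,V_i)$ with marginal $p_{S_i,V_i}$, $i=1,2$. We write $(\kappa,\tilde\cQ_1,\tilde\cQ_2)\in\tilde\Gamma$ if, for each $\epsilon>0$, some $(m,n)$ code for System $\tilde\Pi$ satisfies $\frac nm\leq\kappa+\epsilon$ and
\begin{align*}
\min_{q_i\in\tilde\cQ_i}\|\bar q_i-q_i\|\leq\epsilon,\quad i=1,2.
\end{align*}
\end{definition}

Remark: The constraint sets need not be convex. As in \cite{KC16}, a code for System $\tilde\Pi$ may be randomized, provided that the Markov chains $(\bS_1,\bS_2)\leftrightarrow\mathbf{X}\leftrightarrow(\mathbf{Y}_1,\mathbf{Y}_2)$ and $\bS_i\leftrightarrow(\mathbf{Y}_i,\bV_i)\leftrightarrow\hat\bS_i$ hold. Such a code has the same $\bar q_1$ and $\bar q_2$ as the code in which the terminals simulate $p_{\mathbf{X}|\bS_1,\bS_2}$ and $p_{\hat\bS_i|\mathbf{Y}_i,\bV_i}$ with independent random seeds. Our converse allows such seeds, and our direct part produces deterministic codes.

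\section{Broadcast Channels with Side Information at One Receiver}\label{sec:broadcast}

\subsection{Definitions}

A length-$n$ channel code maps a message pair $(M_1,M_2)$, uniform on $\{1,\ldots,N_1\}\times\{1,\ldots,N_2\}$, to a channel input block. Receiver 1 computes $\hat M_1$ from $(\mathbf{Y}_1,M_2)$, and receiver 2 computes $\hat M_2$ from $\mathbf{Y}_2$.

\begin{definition}\label{def:C}
A pair $(r_1,r_2)\in\mathbb{R}_+^2$ is achievable if there are channel codes, one for each length $n$, with $N_i\geq2^{nr_i}$, $i=1,2$, and $\Pr\{(\hat M_1,\hat M_2)\neq(M_1,M_2)\}\to0$. The closure of the set of achievable pairs is $\cC_1$. Exchanging the roles of the receivers defines $\cC_2$.
\end{definition}

These are the regions of \cite[Definition 5]{KC16}. We need three immediate properties.
\begin{itemize}
\item $\cC_1$ is compact, since receiver $i$ is correct with probability at most $|\mathcal{Y}_i|^n/N_i$.
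\item Decreasing a coordinate, within $\mathbb{R}_+^2$, preserves achievability and membership in $\cC_1$.
\item If $c\in\cC_1$ and $0<\theta<1$, then $\theta c$ is achievable, since any achievable pair close enough to $c$ dominates it.
\end{itemize}
A single-letter expression for $\cC_1$ is given in \cite[Theorem 3]{KS07}. It is needed to evaluate the theorems below in examples, but it plays no part in their statements or in our proofs.

\subsection{A Selection Lemma}

For a distribution $q$ of a triple $(S,\hat S,V)$, let $I_q=I(S;\hat S|V)$ and
\begin{align*}
\ell_q(s,\hat s,v)=\frac{q(s,\hat s|v)}{q(s|v)q(\hat s|v)}
\end{align*}
on the support of $q$, with $\ell_q=0$ elsewhere. For sequences of equal length, let
\begin{align*}
L_q(\bs,\hat\bs,\bv)=\prod_t\ell_q(s(t),\hat s(t),v(t)).
\end{align*}
By definition, $\E_q[\log\ell_q]=I_q$. Moreover, $\sum_sq(s|v)\ell_q(s,\hat s,v)\leq1$ for all $(\hat s,v)$, because each nonzero term equals $q(s|\hat s,v)$. The same holds with $s$ and $\hat s$ exchanged. Taking products, we obtain, for all fixed $\bs$, $\hat\bs$, and $\bv$,
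\begin{align}
\E[L_q(\bS,\hat\bs,\bv)]&\leq1\quad\text{if }\bS\sim\textstyle\prod_tq_{S|V}(\cdot|v(t)),\label{eq:mean1}\\
\E[L_q(\bs,\hat\bS,\bv)]&\leq1\quad\text{if }\hat\bS\sim\textstyle\prod_tq_{\hat S|V}(\cdot|v(t)).\label{eq:mean2}
\end{align}

To \emph{select} an index with non-negative weights $W_1,\ldots,W_N$ means to choose $j$ with probability $W_j/(W_1+\cdots+W_N)$, or uniformly if all weights vanish. Each selection uses its own random seed, independent of everything else.

\begin{lemma}[cf.\ \cite{YAG13}]\label{lem:select}
Let $J$ be selected with random weights $W_1,\ldots,W_N$, and fix $j$. Suppose that $W_j$ is a function of a random variable $Z$, and that $\E[W_{j'}|Z]\leq1$ for all $j'\neq j$. Then, wherever $W_j>0$,
\begin{align*}
\Pr\{J=j|Z\}\geq\frac{W_j}{W_j+N-1}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
The left-hand side is $\E[W_j/(W_j+x)|Z]$ with $x=\sum_{j'\neq j}W_{j'}$. This ratio is convex and decreasing in $x\geq0$, and $\E[x|Z]\leq N-1$. Apply Jensen's inequality.
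\end{IEEEproof}

\subsection{Channel Codes from Source-Channel Codes}

\begin{proposition}\label{prop:code}
Every $(m,n)$ code for System $\tilde\Pi$ satisfies $(I_{\bar q_1},I_{\bar q_2})\in\frac nm\cC_1$.
\end{proposition}
\begin{IEEEproof}
Fix $\theta\in(0,1)$ and put $r_i=\theta\frac mnI_{\bar q_i}$. Since $\cC_1$ is closed, it suffices to show that $(r_1,r_2)$ is achievable. For a large channel blocklength $n'$, let $N_i=\lceil2^{n'r_i}\rceil$ and $k=\lfloor n'/n\rfloor$, so that $\frac1k\log N_i\to\theta mI_{\bar q_i}$ as $n'\to\infty$. Only the first $kn$ channel uses are needed.

Draw $\bS_2[1],\ldots,\bS_2[N_2]$ independently from $p_{S_2}^{km}$. Given these, draw $\bS_1[j_1,j_2]$, $j_1\leq N_1$, $j_2\leq N_2$, independently, by passing $\bS_2[j_2]$ through the memoryless channel $p_{S_1|S_2}$. To send $(M_1,M_2)$, cut
\begin{align*}
(\bS_1,\bS_2)=(\bS_1[M_1,M_2],\bS_2[M_2])
\end{align*}
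into $k$ blocks and run the given code on each block. Receiver 1 knows $M_2$ and hence $\bV_1=\bS_2$. Thus both receivers can run their given decoders, obtaining $\hat\bS_1$ and $\hat\bS_2$. The candidates of receiver 1 are $\bS_1[j,M_2]$, $j\leq N_1$, and those of receiver 2 are $\bS_2[j]$, $j\leq N_2$. Receiver $i$ selects $\hat M_i$, giving a candidate $\bs$ the weight $L_{\bar q_i}(\bs,\hat\bS_i,\bV_i)$.

Condition on the message pair, and let $Z_i=(\bS_i,\hat\bS_i,\bV_i)$ and $\Lambda_i=L_{\bar q_i}(Z_i)$. Given $\bV_i$, each wrong candidate of receiver $i$ is independent of $Z_i$ and has distribution $\prod_tp_{S_i|V_i}(\cdot|V_i(t))$. By (\ref{eq:mean1}) and Lemma \ref{lem:select},
\begin{align}
\Pr\{\hat M_i=M_i\}\geq\E\Big[\frac{1}{1+(N_i-1)/\Lambda_i}\Big].\label{eq:correct}
\end{align}
Here $\Lambda_i>0$ almost surely, because by (\ref{eq:avg}) every letter of $Z_i$ lies in the support of $\bar q_i$.

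Now $Z_i$ records $k$ independent runs of the given code on the true source. Hence $\log\Lambda_i$ is a sum of $k$ bounded i.i.d.\ terms, and by (\ref{eq:avg}) each has mean
\begin{align}
\sum_{t=1}^m\E[\log\ell_{\bar q_i}(S_i(t),\hat S_i(t),V_i(t))]=m\,\E_{\bar q_i}[\log\ell_{\bar q_i}]=mI_{\bar q_i}.\label{eq:key}
\end{align}
If $I_{\bar q_i}>0$, the weak law of large numbers and $\theta<1$ give $N_i/\Lambda_i\to0$ in probability. If $I_{\bar q_i}=0$, then $N_i=1$. In both cases the right-hand side of (\ref{eq:correct}) tends to 1. The error probability, averaged over the codebook and all seeds, therefore tends to 0. For each $n'$, fix a realization of these that does at least as well as the average.
\end{IEEEproof}

\section{Optimality of Separation for System $\tilde\Pi$}\label{sec:separation}

We can now prove \cite[Theorem 1]{KC16}.

\begin{theorem}\label{thm:sep}
Let
\begin{align*}
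R_1=\min_{q_1\in\tilde\cQ_1}I(S_1;\hat S_1|S_2),\qquad R_2=\min_{q_2\in\tilde\cQ_2}I(S_2;\hat S_2).
\end{align*}
Then $(\kappa,\tilde\cQ_1,\tilde\cQ_2)\in\tilde\Gamma$ if and only if $(R_1,R_2)\in\kappa\cC_1$.
\end{theorem}
\begin{IEEEproof}
We begin with the ``if'' part. Choose $q_i\in\tilde\cQ_i$ with $I_{q_i}=R_i$, and write $(R_1,R_2)=\kappa(c_1,c_2)$ with $(c_1,c_2)\in\cC_1$. Given $\epsilon\in(0,1)$, choose $\theta\in(0,1)$ with $\theta(\kappa+\epsilon)>\kappa$. Let $m\to\infty$ and $n=\lfloor(\kappa+\epsilon)m\rfloor$, and take length-$n$ channel codes with $N_i\geq2^{n\theta c_i}$ and vanishing error probability. Let $Z_i^*\sim q_i^m$. We claim that
\begin{align}
\frac{L_{q_i}(Z_i^*)-1}{N_i}\to0\quad\text{in probability}.\label{eq:small}
\end{align}
If $R_i>0$, then $\liminf\frac1m\log N_i\geq\theta(\kappa+\epsilon)c_i>R_i$, while $\frac1m\log L_{q_i}(Z_i^*)\to R_i$ by the weak law. If $R_i=0$, then $S_i$ and $\hat S_i$ are conditionally independent given $V_i$ under $q_i$, so $L_{q_i}(Z_i^*)=1$. This proves the claim.

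For $i=1,2$, $j\leq N_i$, and $\bv\in\mathcal{V}_i^m$, independently draw a reconstruction $\hat\bS_i[j,\bv]$ whose $t$-th letters are independent with distributions $q_i(\hat s_i|v(t))$, $t=1,\ldots,m$. The transmitter selects $M_i$, giving index $j$ the weight $L_{q_i}(Z_{i,j})$, where
\begin{align*}
Z_{i,j}=(\bS_i,\hat\bS_i[j,\bV_i],\bV_i).
\end{align*}
It sends $(M_1,M_2)$ with the channel code. The lists and seeds are known to all terminals. Since $M_2$ depends on the source only through $\bS_2$, receiver 1 can compute it, as the channel code requires. Receiver $i$ outputs $\hat\bS_i=\hat\bS_i[\hat M_i,\bV_i]$.

Given the source blocks, the weights within each list are i.i.d., and the two selections use independent lists and seeds. Hence $(M_1,M_2)$ is exactly uniform, and both messages are decoded correctly with probability tending to 1.

Next, fix $z=(\bs,\hat\bs,\bv)$ in the support of $q_i^m$. For each $j$,
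\begin{align*}
\Pr\{Z_{i,j}=z\}=q_i^m(\bs,\bv)\,q_i^m(\hat\bs|\bv)=\frac{q_i^m(z)}{L_{q_i}(z)}.
\end{align*}
By (\ref{eq:mean2}), Lemma \ref{lem:select} applies with $Z=Z_{i,j}$. Summing over $j$ gives
\begin{align}
\Pr\{Z_{i,M_i}=z\}\geq N_i\cdot\frac{q_i^m(z)}{L_{q_i}(z)}\cdot\frac{L_{q_i}(z)}{L_{q_i}(z)+N_i-1}=\frac{q_i^m(z)}{1+(L_{q_i}(z)-1)/N_i}.\label{eq:cover}
\end{align}
Let $\mathcal{T}_i$ be the set of $z$ whose empirical distribution is within $\epsilon/2$ of $q_i$. By (\ref{eq:cover}),
\begin{align*}
\Pr\{Z_{i,M_i}\in\mathcal{T}_i\}\geq\E\Big[\frac{\mathbf{1}\{Z_i^*\in\mathcal{T}_i\}}{1+(L_{q_i}(Z_i^*)-1)/N_i}\Big].
\end{align*}
The variable in brackets is non-negative, and it tends to 1 in probability by (\ref{eq:small}) and the weak law. So the left-hand side tends to 1.

Consequently, for large $m$, we have $(\bS_i,\hat\bS_i,\bV_i)\in\mathcal{T}_i$ for both $i$ with probability at least $1-\epsilon/4$. Fix lists and seeds for which this remains true. For the resulting deterministic code, $\bar q_i$ is the expected empirical distribution of $(\bS_i,\hat\bS_i,\bV_i)$. Hence $\|\bar q_i-q_i\|\leq\epsilon/2+2\cdot\epsilon/4=\epsilon$, as required.

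For the ``only if'' part, take codes as in Definition \ref{def:B} with $\epsilon\to0$. By Proposition \ref{prop:code}, each has $(I_{\bar q_1},I_{\bar q_2})=\frac nmc$ for some $c\in\cC_1$. By compactness, along a subsequence we have $\frac nm\to\kappa'\leq\kappa$, $c\to c^*\in\cC_1$, and $\bar q_i\to q_i\in\tilde\cQ_i$. Since $I_q$ is continuous in $q$,
\begin{align*}
R_i\leq I_{q_i}=\kappa'c_i^*\leq\kappa c_i^*,\quad i=1,2.
\end{align*}
Therefore $(R_1,R_2)\in\kappa\cC_1$.
\end{IEEEproof}

Remark: Take $S_1$ to be constant. Applied to uncoded transmission, the ``only if'' part says that $(0,I(X;Y_2))\in\cC_1$, which is the direct part of Shannon's channel coding theorem. Applied to a noiseless channel, the ``if'' part is the direct part of the rate-distortion theorem. Any self-contained proof must therefore establish these two results. The proof above is essentially one random coding argument for each.

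Remark: The same proof covers $K$ receivers, when receiver $i$ knows $V_i=(S_{i+1},\ldots,S_K)$ in System $\tilde\Pi$ and knows $(M_{i+1},\ldots,M_K)$ in the channel coding problem. In Proposition \ref{prop:code}, the codebook has $K$ layers, with layer $i$ drawn through $p_{S_i|V_i}$. In the ``if'' part, $M_j$ depends on the source only through $(\bS_j,\ldots,\bS_K)$, so every receiver $i<j$ can compute it. No formula for the $K$-receiver capacity region is needed.

\section{The Necessary Condition for the Source Broadcast Problem}\label{sec:necessary}

For completeness we deduce \cite[Theorem 2]{KC16}, using the reduction from that paper. Given a distribution $p$ of $(S,\hat S_1,\hat S_2)$, let $\mathcal{R}_1(p)$ consist of the pairs $(r_1,r_2)\in\mathbb{R}_+^2$ with
\begin{align*}
r_1\leq I(S;\hat S_1|U),\qquad r_2\leq I(U;\hat S_2)
\end{align*}
under some distribution $p_{U|S}\,p$. Define $\mathcal{R}_2(p)$ in the same way by $r_1\leq I(U;\hat S_1)$ and $r_2\leq I(S;\hat S_2|U)$.

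\begin{theorem}\label{thm:nec}
If $(\kappa,\cQ_1,\cQ_2)\in\Gamma$, then some distribution $p$ of $(S,\hat S_1,\hat S_2)$ satisfies $p_{S,\hat S_i}\in\cQ_i$ and $\mathcal{R}_i(p)\subseteq\kappa\cC_i$ for both $i=1,2$.
\end{theorem}
\begin{IEEEproof}
Take codes as in Definition \ref{def:A} with $\epsilon\to0$. Along a subsequence, $\bar p=\frac1m\sum_tp_{S(t),\hat S_1(t),\hat S_2(t)}$ converges to some $p$, and $p_{S,\hat S_i}\in\cQ_i$.

Now fix any $p_{U|S}$ and generate $\mathbf{U}$ by passing $\bS$ through this memoryless channel. Each of our codes is also a code for System $\tilde\Pi$ with $(S_1,S_2)=(S,U)$, in which the transmitter and receiver 1 ignore $\mathbf{U}$. Given $S(t)$, the letter $U(t)$ is independent of the reconstructions. Hence the time-averaged distribution of $(U,S,\hat S_1,\hat S_2)$ is $p_{U|S}\,\bar p$, which tends to $p_{U|S}\,p$. It follows that $(\kappa,\{p_{S,\hat S_1,U}\},\{p_{U,\hat S_2}\})\in\tilde\Gamma$, and Theorem \ref{thm:sep} gives
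\begin{align*}
(I(S;\hat S_1|U),I(U;\hat S_2))\in\kappa\cC_1.
\end{align*}
As $p$ was chosen before $p_{U|S}$, this proves $\mathcal{R}_1(p)\subseteq\kappa\cC_1$. Exchanging the receivers, with the same $p$, proves $\mathcal{R}_2(p)\subseteq\kappa\cC_2$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

The two directions of the separation theorem of Khezeli and Chen are the two uses, (\ref{eq:correct}) and (\ref{eq:cover}), of one selection lemma. In the converse, the identity (\ref{eq:key}), which is linearity of expectation, takes the place of single-letterization. The side information is used only to let receiver 1 identify the list from which its candidates were drawn and to let it recompute the other receiver's index. The binary examples and the Gaussian counterparts in \cite{KC16} have not been revisited here.

\end{document}
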